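\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\newcommand{\two}{\mathsf 2}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PA}{\Cat^{A^{\op}}}
\newcommand{\yon}{\mathrm y}
\newcommand{\Fib}{\mathsf{SpTwo2Fib}}
\newcommand{\SFib}{\Fib_{\mathrm{ld,sf}}}
\newcommand{\brar}{\relbar\joinrel\mapstochar\joinrel\rightarrow}
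\newcommand{\Rar}{\Rightarrow}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}

\title{Folding split two-sided 2-fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koudenburg has shown that the Yoneda 2-functor of a locally small 2-category is a formal Yoneda embedding among locally discrete split two-sided 2-fibrations with small fibres. We give a short proof of this theorem. It works directly with the actions of lax arrow 2-categories that define these fibrations, and needs no cleavages, marked lax natural transformations or 2-categories of elements. The Yoneda axiom follows by folding morphisms into fibres. Density follows from one lemma on equivariant 2-functors, which holds for every 2-functor that is dense in the enriched sense.
\end{abstract}

\noindent\textbf{Keywords:} two-sided 2-fibration, Yoneda embedding, virtual double category, folding.

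\noindent\textbf{2020 Mathematics Subject Classification:} 18D30, 18D70, 18N10.

\section*{Introduction}

Following the treatment of split fibrations in \cite{Street74}, \cite{K26} defines a split two-sided 2-fibration $J\colon A\brar B$ to be a span of 2-functors on which the lax arrow 2-categories $A^\two$ and $B^\two$ act. These spans are the horizontal morphisms of an augmented virtual double category $\Fib$. The main result of that paper, its Corollary~9.5, concerns the part $\SFib$ formed by those that are locally discrete and have small fibres. It states that, for every locally small 2-category $A$, the Yoneda 2-functor
\[
\yon\colon A\to\PA
\]
is a Yoneda embedding in $\SFib$, in the sense of \cite{K24}. This means that $\yon$ is formally dense and that every $J\colon A\brar B$ in $\SFib$ is a lax comma 2-category $\yon/J^\lambda$. The resulting Grothendieck correspondence extends the one-sided correspondence of \cite{Lambert24}. The purpose of the present paper is to give a simpler proof of the theorem (Corollary~\ref{main}).

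The original proof, which is the only one we know of, starts from Lambert's theorem that translates actions into cleavages. It then translates two-sided fibrations and their multicells into the language of cleavages (Theorems~6.1 and~6.6 and Corollary~7.11 of \cite{K26}). Density, the 2-functoriality of $J^\lambda$ and the Yoneda axiom are verified by calculating with lifts (Theorem~8.9, Proposition~9.3 and Theorem~9.4 of op.\ cit.). We never leave the language of actions, which saves work in three places.
\begin{enumerate}
\item The 2-functor $J^\lambda$ is obtained by restricting the actions to the fibres of $J$. Its 2-functoriality is part of the definition of an action.
\item The morphisms, cells, compositions and actions of $J$ can all be read off from its fibres, each by an application of the interchange law. So $J$ and $\yon/J^\lambda$ are isomorphic because their fibres are.
\item Density quantifies over paths of fibrations. We treat the pullback of such a path as a bare 2-category of parameters. All the equivariance axioms of the factorisation then follow from its uniqueness.
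\end{enumerate}
We take only definitions from \cite{K26}, and the one theorem that we quote is the 2-categorical Yoneda lemma. In particular the description of actions by cleavages is neither used nor reproved. It is of independent interest, but it does not enter the statement of the main result.

The tool behind the second point is classical. The underlying double category of $A^\two$ is Ehresmann's double category of quintets, and this has connections in the sense of \cite{BS76}. Connections allow squares to be \emph{folded} into globular cells; see \cite{BM99} and Section~3 of \cite{Fiore07}. Our Lemma~\ref{folding} is that calculation, carried out in a bimodule. The lemma behind the third point, Lemma~\ref{equivariant}, is a many-object form of the fact that the 2-category of elements construction is fully faithful on lax natural transformations; see Section~4 of \cite{Mesiti24}. The idea of deriving Yoneda structures from internal categories that classify fibrewise maps is Street's; see \cite{Street17}.

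\section*{Outline}

Section~\ref{definitions} recalls the definitions needed to state the theorem. Section~\ref{folding section} describes the morphisms and cells of a split two-sided 2-fibration in terms of its fibres. Section~\ref{density section} proves density, for any 2-functor that is dense in the enriched sense and without discreteness or size conditions on the fibrations involved. Section~\ref{axiom section} proves the Yoneda axiom and deduces the main result.

\subsection*{Conventions and notation}

\begin{enumerate}[label=-]
\item All 2-categories may be large, and all 2-functors are strict. $\Cat$ is the 2-category of small categories. Categories isomorphic to an object of $\Cat$ also count as small, and are tacitly replaced by such an object.
\item An \emph{element} of a 2-category is an object, a morphism or a cell. Identities are denoted by $1$.
\item In base 2-categories, such as $A$, $B$, $M$ and $X$, composition along an object is written as juxtaposition and vertical composition of cells as $\circ$. In 2-categories that lie over these, such as $A^\two$, $J$ and $f/g$, composition of morphisms is written as $\circ$ and vertical composition of cells as $\bullet$.
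\item All compositions and actions are written from right to left.
\item Numbered references to \cite{K26} are to its revised version.
\end{enumerate}

\section{Split two-sided 2-fibrations}\label{definitions}

The \emph{lax arrow 2-category} $A^\two$ of a 2-category $A$ has the morphisms of $A$ as objects. Its morphisms $w_0\to w_1$, which we call \emph{squares}, are the triples $(u,\zeta,v)$ with $\zeta\colon vw_0\Rar w_1u$ a cell of $A$. They compose by
\[
(u',\zeta',v')\circ(u,\zeta,v)=(u'u,\ \zeta'u\circ v'\zeta,\ v'v).
\]
Its cells $(u_0,\zeta_0,v_0)\Rar(u_1,\zeta_1,v_1)$ are the pairs of cells $\alpha\colon u_0\Rar u_1$ and $\beta\colon v_0\Rar v_1$ with
\begin{equation}\label{cell condition}
w_1\alpha\circ\zeta_0=\zeta_1\circ\beta w_0,
\end{equation}
and they compose coordinatewise. The 2-functors $\src,\tgt\colon A^\two\to A$ send an object to its source and target, and a square or cell to its first and last coordinate. A 2-functor $\theta\colon X\to A^\two$ is the same as a lax natural transformation $\src\theta\Rar\tgt\theta$.

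Pasting squares side by side makes $A^\two\rightrightarrows A$ a category internal to the category of 2-categories and 2-functors. Its unit $\iota\colon A\to A^\two$ is given by $\iota a=1_a$, $\iota u=(u,1,u)$ and $\iota\alpha=(\alpha,\alpha)$. Its composition, which we write as a dot, is given by
\[
w'\cdot w=w'w,\qquad
(v,\zeta',t)\cdot(u,\zeta,v)=(u,\ w_1'\zeta\circ\zeta'w_0,\ t),\qquad
(\beta,\gamma)\cdot(\alpha,\beta)=(\alpha,\gamma),
\]
where the squares are $(u,\zeta,v)\colon w_0\to w_1$ and $(v,\zeta',t)\colon w_0'\to w_1'$. A 2-functor $f\colon A\to C$ induces an internal functor $A^\two\to C^\two$, which we also denote by $f$.

The following unpacks Definitions~6.4, 7.3 and~7.16 of \cite{K26}.

\begin{definition}\label{fibration}
A \emph{split two-sided 2-fibration} $J\colon A\brar B$ is an internal profunctor from $A^\two$ to $B^\two$. That is, it is a span of 2-functors $A\xleftarrow{p}J\xrightarrow{q}B$ with \emph{action} 2-functors
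\[
(i,\zeta)\mapsto i\cdot\zeta\quad(\zeta\in A^\two,\ pi=\tgt\zeta),\qquad
(\xi,i)\mapsto\xi\cdot i\quad(\xi\in B^\two,\ \src\xi=qi)
\]
into $J$ that are associative and unital and commute with each other. Here an element $i$ is said to lie \emph{over} $(pi,qi)$, and $i\cdot\zeta$ and $\xi\cdot i$ are required to lie over $(\src\zeta,qi)$ and $(pi,\tgt\xi)$.

The \emph{fibre} $J(a,b)$ is the category of objects over $(a,b)$ and morphisms over $(1_a,1_b)$. We call $J$ \emph{locally discrete} if every cell of $J$ over a pair of identity cells is an identity.
\end{definition}

That the actions are 2-functors gives the \emph{interchange law}
\[
(\xi'\circ\xi)\cdot(s'\circ s)\cdot(\zeta'\circ\zeta)=(\xi'\cdot s'\cdot\zeta')\circ(\xi\cdot s\cdot\zeta),
\]
and likewise for cells and $\bullet$. In a dot product, a factor of too low a dimension stands for its identity.

The span $A^\two$ is itself a split two-sided 2-fibration $A\brar A$. We identify its fibres with the hom-categories $A(a,a')$, by writing $\zeta$ for the square $(1,\zeta,1)$. On these fibres the dot is the horizontal composition of $A$.

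\begin{example}\label{comma}
The \emph{lax comma 2-category} $f/g$ of $f\colon A\to M$ and $g\colon B\to M$ is the pullback $A\times_M M^\two\times_M B$. It is a split two-sided 2-fibration $A\brar B$, with
\[
\xi\cdot(a,e,b)\cdot\zeta=(\src\zeta,\ g\xi\cdot e\cdot f\zeta,\ \tgt\xi).
\]
We abbreviate $(a,e,b)$ to $e$. Thus objects are morphisms $e\colon fa\to gb$. We write morphisms $e_0\to e_1$ as triples $(u,\zeta,v)$, with $u$ in $A$, $v$ in $B$ and $\zeta\colon(gv)e_0\Rar e_1(fu)$. Cells are pairs $(\alpha,\beta)$ such that $(f\alpha,g\beta)$ satisfies \eqref{cell condition}. Hence $f/g$ is locally discrete. Its fibres are the categories $M(fa,gb)$.
\end{example}

\subsubsection*{Cells}

Let $\ul H=(H_1,\dots,H_n)$ be a path of split two-sided 2-fibrations from $B$ to $D$. Its pullback $\prod\ul H$ has as elements the tuples $z=(z_n,\dots,z_1)$ with $qz_k=pz_{k+1}$. It is a span $B\xleftarrow{p}\prod\ul H\xrightarrow{q}D$, on which $B^\two$ acts through $z_1$ and $D^\two$ through $z_n$. If $n=0$, we put $\prod\ul H=B=D$, with identity legs.

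\begin{definition}[Definition~3.1 of \cite{K26}]\label{cells}
Let $K\colon C\brar E$ be a split two-sided 2-fibration, and let $g\colon B\to C$ and $h\colon D\to E$ be 2-functors. A \emph{unary cell} $\ul H\Rar K$ with \emph{sides} $g$ and $h$ is a 2-functor $\theta\colon\prod\ul H\to K$ that sends each $z$ to an element over $(gpz,hqz)$ and is equivariant. For $n\geq1$ this means
\begin{align}
\theta(z\cdot\xi)&=\theta(z)\cdot g\xi,\tag{e1}\\
\theta(\dots,z_{k+1}\cdot\xi,z_k,\dots)&=\theta(\dots,z_{k+1},\xi\cdot z_k,\dots)\qquad(1\leq k<n),\tag{e2}\\
\theta(\xi\cdot z)&=h\xi\cdot\theta(z),\tag{e3}
\end{align}
and for $n=0$ it means
\begin{equation}
\theta(\tgt\xi)\cdot g\xi=h\xi\cdot\theta(\src\xi).\tag{e0}
\end{equation}
A \emph{nullary cell} $\ul H\Rar M$ is given by a unary cell $\ul H\Rar M^\two$.
\end{definition}

These are the cells of $\Fib$. Restricting to locally discrete fibrations with small fibres, and keeping all 2-categories, 2-functors and cells, gives $\SFib$.

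We need two kinds of composite. A unary cell $\psi\colon\ul H\Rar J$ and a nullary cell $\chi\colon J\Rar M$ compose as 2-functors to give $\chi\circ\psi$. Nullary cells $\chi\colon J\Rar M$, with sides $d$ and $g$, and $\theta\colon\ul H\Rar M$, with sides $g$ and $h$, have the \emph{horizontal composite}
\[
\chi\odot\theta\colon(J,H_1,\dots,H_n)\Rar M,\qquad(\chi\odot\theta)(z,i)=\theta(z)\cdot\chi(i).
\]

\subsubsection*{Yoneda embeddings}

The following notions, from \cite{K20} and \cite{K24}, are Definitions~4.6, 8.2 and~9.1 of \cite{K26}. They can be read in either $\Fib$ or $\SFib$.

\begin{definition}\label{formal notions}
Let $\chi\colon J\Rar M$ be a nullary cell with sides $d\colon A\to M$ and $g\colon B\to M$.
\begin{enumerate}[label=-]
\item $\chi$ is \emph{cartesian} if every nullary cell into $M$ with sides $dk$ and $gl$ equals $\chi\circ\psi$ for a unique unary cell $\psi$ with sides $k$ and $l$.
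\item $\chi$ is \emph{left Kan} if every nullary cell $(J,H_1,\dots,H_n)\Rar M$ with sides $d$ and $h$, where $n\geq0$, equals $\chi\odot\theta$ for a unique nullary cell $\theta\colon\ul H\Rar M$ with sides $g$ and $h$.
\end{enumerate}
A 2-functor $d\colon A\to M$ is \emph{dense} if every cartesian nullary cell $J\Rar M$ with first side $d$ is left Kan. It is a \emph{Yoneda embedding} if, in addition, $A$ is \emph{unital} and the \emph{Yoneda axiom} holds. The former means that there is a cartesian nullary cell with both sides $1_A$. The latter means that every $J\colon A\brar B$ is the source of a cartesian nullary cell with sides $d$ and some $J^\lambda\colon B\to M$.
\end{definition}

\begin{remark}\label{cartesian}
The projection $\pi\colon d/g\to M^\two$ is a cartesian nullary cell. Indeed, the required 2-functor $\psi$ exists uniquely because $d/g$ is a pullback, and its equivariance can be checked in each of the three coordinates. By uniqueness of universal objects, the cartesian nullary cells with sides $d$ and $g$ are then exactly the composites of $\pi$ with isomorphisms $J\cong d/g$ of split two-sided 2-fibrations $A\brar B$. The same holds in $\SFib$ whenever $d/g$ has small fibres.
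\end{remark}

\section{Folding}\label{folding section}

Every morphism $u\colon a\to a'$ of a 2-category has two \emph{connection squares}
\[
\eta_u=(1_a,1,u)\colon1_a\to u\qquad\text{and}\qquad\eps_u=(u,1,1_{a'})\colon u\to1_{a'}.
\]
They are identities if $u$ is an identity, and they satisfy
\begin{gather}
\eps_u\circ\eta_u=\iota u,\qquad\eps_u\cdot\eta_u=1_u,\label{companion}\\
\eta_{u'u}=(\eta_{u'}\cdot u)\circ\eta_u,\qquad\eps_{u'u}=\eps_{u'}\circ(u'\cdot\eps_u).\label{transport}
\end{gather}
In each equation both sides are squares with the same boundary, filled by an identity cell.

\begin{construction}[Fold]
Let $J\colon A\brar B$ be a split two-sided 2-fibration, and let $s\colon i\to j$ be a morphism of $J$ over $(u\colon a\to a',\,v\colon b\to b')$. The \emph{fold} of $s$ is the morphism
\[
\hat s=\eps_v\cdot s\cdot\eta_u\colon\ v\cdot i\to j\cdot u
\]
of the fibre $J(a,b')$.
\end{construction}

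A morphism that lies in a fibre is its own fold. In $A^\two$ and in $f/g$ the fold of $(u,\zeta,v)$ is $\zeta$.

\begin{lemma}\label{folding}
Let $s\colon i\to j$ be a morphism over $(u,v)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $t\colon j\to k$ lies over $(u',v')$, then $\widehat{t\circ s}=(\hat t\cdot u)\circ(v'\cdot\hat s)$.
\item Let $t\colon k\to l$ lie over $(v,v')$, where one of $s$ and $t$ is a morphism of $J$ and the other is a square acting on it. Then $\widehat{t\cdot s}=(l\cdot\hat s)\circ(\hat t\cdot i)$.
\item Folding is a bijection from the morphisms $i\to j$ over $(u,v)$ to the morphisms $v\cdot i\to j\cdot u$ of $J(a,b')$. Its inverse is $r\mapsto(j\cdot\eps_u)\circ r\circ(\eta_v\cdot i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{transport} and interchange,
\[
\eps_{v'v}\cdot(t\circ s)\cdot\eta_{u'u}=(\eps_{v'}\cdot t\cdot\eta_{u'}\cdot u)\circ(v'\cdot\eps_v\cdot s\cdot\eta_u).
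\]

(b) Insert the unit $\iota v=\eps_v\circ\eta_v$ between $t$ and $s$. Since $\eps_{v'}\cdot t$ has target $l$ and $s\cdot\eta_u$ has source $i$, interchange gives
\[
(\eps_{v'}\cdot t)\cdot(\eps_v\circ\eta_v)\cdot(s\cdot\eta_u)=(l\cdot\eps_v\cdot s\cdot\eta_u)\circ(\eps_{v'}\cdot t\cdot\eta_v\cdot i).
\]

(c) By interchange and \eqref{companion},
\[
(1_{b'}\cdot j\cdot\eps_u)\circ(\eps_v\cdot s\cdot\eta_u)\circ(\eta_v\cdot i\cdot1_a)=\iota v\cdot s\cdot\iota u=s.
\]
Conversely, $j\cdot\eps_u$ and $\eta_v\cdot i$ lie over $(u,1)$ and $(1,v)$, and their folds are identities by \eqref{companion}. So $(j\cdot\eps_u)\circ r\circ(\eta_v\cdot i)$ lies over $(u,v)$, and by (a) its fold is $r$.
\end{proof}

The morphisms $\eta_v\cdot i$ and $j\cdot\eps_u$ are the lifts that \cite{Lambert24} extracts from an action. The factorisation in (c) is therefore that of Remark~6.3 of \cite{K26}, obtained here without proving that these lifts are (op)cartesian.

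\subsubsection*{Cells of locally discrete fibrations}

The proof of (c) can be repeated one dimension higher.

\begin{lemma}\label{folding cells}
Let $J$ be locally discrete. Let $s,t\colon i\to j$ lie over $(u_0,v_0)$ and $(u_1,v_1)$, and consider cells $\alpha\colon u_0\Rar u_1$ and $\beta\colon v_0\Rar v_1$. There is at most one cell $s\Rar t$ over $(\alpha,\beta)$, and there is one precisely if
\[
(j\cdot\alpha)\circ\hat s=\hat t\circ(\beta\cdot i).
\]
\end{lemma}

\begin{proof}
Consider the square $\bar\alpha=(u_1,\alpha,u_0)\colon1_a\to1_{a'}$, and the cells of $A^\two$
\[
\alpha^-=(\alpha,1)\colon\iota u_0\Rar\bar\alpha\qquad\text{and}\qquad\alpha^+=(1,\alpha)\colon\bar\alpha\Rar\iota u_1,
\]
which satisfy $\alpha^+\bullet\alpha^-=\iota\alpha$. Define $\bar\beta$ and $\beta^\pm$ in the same way. For any $\sigma\colon s\Rar t$ over $(\alpha,\beta)$, interchange gives
\[
\sigma=\iota\beta\cdot\sigma\cdot\iota\alpha=(\beta^+\cdot t\cdot\iota u_1)\bullet(\beta^-\cdot\sigma\cdot\alpha^+)\bullet(\iota v_0\cdot s\cdot\alpha^-).
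\]
The middle factor is a cell $s\cdot\bar\alpha\Rar\bar\beta\cdot t$ over a pair of identities, so it is an identity. Hence
\[
s\cdot\bar\alpha=\bar\beta\cdot t\qquad\text{and}\qquad\sigma=(\beta^+\cdot t)\bullet(s\cdot\alpha^-),
\]
which proves uniqueness. Conversely, if the first equation holds, then the second defines a cell $s\Rar t$ over $(\alpha,\beta)$.

Both sides of the first equation are morphisms $i\to j$ over $(u_1,v_0)$. By Lemma~\ref{folding}(c) they are equal precisely if their folds are. By Lemma~\ref{folding}(b) these folds are $(j\cdot\alpha)\circ\hat s$ and $\hat t\circ(\beta\cdot i)$.
\end{proof}

\section{Density of the Yoneda 2-functor}\label{density section}

Let $A$ be locally small. The 2-category $\PA$ consists of 2-functors $A^{\op}\to\Cat$, 2-natural transformations and modifications, and $\yon a=A(-,a)$. The \emph{Yoneda lemma} (Section~2.4 of \cite{Kelly82}) gives isomorphisms of categories
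\begin{equation}\label{Yoneda lemma}
\PA(\yon a,F)\cong Fa,
\end{equation}
2-natural in $a$ and in $F$.

A 2-functor $d\colon A\to M$ is \emph{$\Cat$-dense} if the 2-functor $m\mapsto M(d-,m)$ is an isomorphism on hom-categories (Section~5.1 of \cite{Kelly82}). By \eqref{Yoneda lemma}, $\yon$ is $\Cat$-dense. Written out, $\Cat$-density consists of two conditions.
\begin{enumerate}[label=(D\arabic*)]
\item Every family of functors $M(da,m)\to M(da,m')$ that is 2-natural in $a$ is composition with a unique morphism $m\to m'$.
\item Let $k,l\colon m\to m'$, and let $\tau_e\colon ke\Rar le$ be a family of cells indexed by all $a\in A$ and $e\colon da\to m$. Suppose that it is natural with respect to cells $e\Rar e'$, and that $\tau_{e(du)}=\tau_e(du)$ for all $u\colon a'\to a$. Then $\tau_e=\tau e$ for a unique cell $\tau\colon k\Rar l$.
\end{enumerate}

\subsubsection*{Equivariant 2-functors}

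Let $X$ be any 2-category, and let $\theta\colon X\to M^\two$ be a 2-functor with $\src\theta=g$ and $\tgt\theta=h$. Then
\[
\theta_*\colon d/g\to d/h,\qquad(a,e,x)\mapsto(a,\,\theta(x)\cdot e,\,x)
\]
is a 2-functor over $A\times X$. By associativity it commutes with the action of $A^\two$.

\begin{lemma}\label{equivariant}
Let $d\colon A\to M$ be $\Cat$-dense and let $g,h\colon X\to M$ be 2-functors. Every 2-functor $\phi\colon d/g\to d/h$ over $A\times X$ that commutes with the action of $A^\two$ equals $\theta_*$ for a unique $\theta$ as above.
\end{lemma}

\begin{proof}
\emph{Step 1: $\theta$ on objects.} For an object $x\in X$, restricting $\phi$ to fibres gives functors $M(da,gx)\to M(da,hx)$. They commute with the action of the hom-categories of $A$, that is, they are 2-natural in $a$. By (D1) they are composition with a unique morphism $\theta_x\colon gx\to hx$.

\emph{Step 2: $\theta$ on morphisms.} Let $v\colon x\to x'$. For each $e\colon da\to gx$ the morphism $\eta_v\cdot e=(1,1,v)\colon e\to(gv)e$ has an image of the form
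\[
\phi(\eta_v\cdot e)=(1,\tau_e,v),\qquad\tau_e\colon(hv)\theta_xe\Rar\theta_{x'}(gv)e.
\]
For $\gamma\colon e\Rar e'$ and $u\colon a'\to a$, interchange and associativity give
\[
(\eta_v\cdot e')\circ\gamma=(v\cdot\gamma)\circ(\eta_v\cdot e)\qquad\text{and}\qquad\eta_v\cdot(e\cdot u)=(\eta_v\cdot e)\cdot u.
\]
Applying $\phi$ to these equations yields the two hypotheses of (D2). So $\tau_e=\theta_ve$ for a unique cell $\theta_v\colon(hv)\theta_x\Rar\theta_{x'}(gv)$.

By Lemma~\ref{folding}(c), any morphism $(u,\zeta,v)\colon e_0\to e_1$ of $d/g$ equals $(e_1\cdot\eps_u)\circ\zeta\circ(\eta_v\cdot e_0)$. Since $\phi(e_1\cdot\eps_u)=\phi(e_1)\cdot\eps_u=(u,1,1)$, we obtain
\begin{equation}\label{phi on morphisms}
\phi(u,\zeta,v)=(u,\ \theta_{x'}\zeta\circ\theta_ve_0,\ v).
\end{equation}

\emph{Step 3: $\theta$ is a 2-functor.} For $e\colon da\to gx$ we have $\eta_{1_x}\cdot e=1_e$ and, by \eqref{transport},
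\[
\eta_{v'v}\cdot e=(\eta_{v'}\cdot v\cdot e)\circ(\eta_v\cdot e).
\]
Moreover, each $\beta\colon v_0\Rar v_1\colon x\to x'$ gives a cell
\[
(1,\beta)\colon(1,(g\beta)e,v_0)\Rar(1,1,v_1)
\]
between morphisms $e\to(gv_1)e$ of $d/g$. Apply $\phi$ to the two equations and to this cell, using \eqref{phi on morphisms} and \eqref{cell condition}. Cancelling $e$, by the uniqueness in (D2), leaves
\[
\theta_{1_x}=1,\qquad\theta_{v'v}=\theta_{v'}(gv)\circ(hv')\theta_v,\qquad\theta_{x'}(g\beta)\circ\theta_{v_0}=\theta_{v_1}\circ(h\beta)\theta_x.
\]
These equations say that $\theta(x)=\theta_x$, $\theta(v)=(gv,\theta_v,hv)$ and $\theta(\beta)=(g\beta,h\beta)$ define a 2-functor $\theta\colon X\to M^\two$.

By Step~1 and \eqref{phi on morphisms}, $\phi$ and $\theta_*$ agree on objects and morphisms. They agree on cells because both lie over $A\times X$. Finally, the equation $\phi=\theta_*$ forces the choices made in Steps~1 and~2, and $g$ and $h$ determine $\theta$ on cells. So $\theta$ is unique.
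\end{proof}

\subsubsection*{From enriched density to formal density}

\begin{theorem}\label{density}
Let $d\colon A\to M$ be $\Cat$-dense. For every 2-functor $g\colon B\to M$ the cell $\pi\colon d/g\Rar M$ is left Kan in $\Fib$.
\end{theorem}

\begin{proof}
Let $\ul H$ be a path of length $n\geq0$ from $B$ to $D$, let $h\colon D\to M$, and put $X=\prod\ul H$, with legs $p$ and $q$. The pullback of the path $(d/g,H_1,\dots,H_n)$ is $d/gp$. A nullary cell $\phi$ from this path to $M$, with sides $d$ and $h$, is therefore a 2-functor $d/gp\to d/hq$ over $A\times X$ that satisfies (e1)--(e3).

Axiom (e1) says that $\phi$ commutes with the action of $A^\two$. By Lemma~\ref{equivariant} it holds precisely if
\[
\phi(z,e)=\theta(z)\cdot e
\]
for a 2-functor $\theta\colon X\to M^\two$ with $\src\theta=gp$ and $\tgt\theta=hq$, which is then unique. This equation reads $\phi=\pi\odot\theta$. It remains to show that $\phi$ satisfies (e2) and (e3) precisely if $\theta$ is a nullary cell.

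For $n\geq1$ these axioms for $\phi$ read
\begin{align*}
\theta(z\cdot\xi)\cdot e&=\theta(z)\cdot g\xi\cdot e,\\
\theta(\dots,z_{k+1}\cdot\xi,z_k,\dots)\cdot e&=\theta(\dots,z_{k+1},\xi\cdot z_k,\dots)\cdot e,\\
\theta(\xi\cdot z)\cdot e&=h\xi\cdot\theta(z)\cdot e.
\end{align*}
For $n=0$ only (e3) is present, and it reads
\[
\theta(\tgt\xi)\cdot g\xi\cdot e=h\xi\cdot\theta(\src\xi)\cdot e.
\]
These are the axioms (e1), (e2), (e3) and (e0) for $\theta$, each multiplied by $e$.

Each axiom for $\theta$ is an equation $\theta'=\theta''$ between 2-functors $Y\to M^\two$, where $Y$ is the pullback over which its variables range. These two 2-functors have the same composites with $\src$ and with $\tgt$, and the corresponding axiom for $\phi$ is $\theta'_*=\theta''_*$. By the uniqueness in Lemma~\ref{equivariant}, applied to $Y$, the two equations are equivalent.
\end{proof}

\section{The Yoneda axiom}\label{axiom section}

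\begin{construction}[Inverse Grothendieck construction]\label{transpose}
The actions on a split two-sided 2-fibration $J\colon A\brar B$ restrict to functors
\begin{equation}\label{fibre actions}
B(b,b')\times J(a,b)\times A(a',a)\to J(a',b').
\end{equation}
Being restrictions, these are associative and unital. If the fibres are small, this says that $(a,b)\mapsto J(a,b)$ is a 2-functor $A^{\op}\times B\to\Cat$. We denote its transpose by $J^\lambda\colon B\to\PA$.
\end{construction}

\begin{proposition}\label{fibres determine}
Let $J,K\colon A\brar B$ be locally discrete. Every family of isomorphisms $\kappa\colon J(a,b)\cong K(a,b)$ that commutes with the actions \eqref{fibre actions} extends to an isomorphism $J\cong K$ of split two-sided 2-fibrations.
\end{proposition}

\begin{proof}
Each object $i$ of $J$ lies in exactly one fibre, and we put $\phi i=\kappa i$. For $s\colon i\to j$ over $(u,v)$, let $\phi s\colon\kappa i\to\kappa j$ be the morphism over $(u,v)$ whose fold is $\kappa\hat s\colon v\cdot\kappa i\to\kappa j\cdot u$. By Lemma~\ref{folding}(c) this defines a bijection on morphisms. It extends $\kappa$, so it preserves identities.

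Lemma~\ref{folding}(a) and~(b) express the folds of composites and of dot products using only composition in fibres and the actions \eqref{fibre actions}. Both are preserved by $\kappa$. Hence $\phi$ preserves composition of morphisms, and commutes with the actions on objects and morphisms.

By Lemma~\ref{folding cells} there is a cell $s\Rar t$ over $(\alpha,\beta)$ precisely if there is a cell $\phi s\Rar\phi t$ over $(\alpha,\beta)$, and such cells are unique. This extends $\phi$ to a bijection on cells. Each remaining axiom, whether of 2-functoriality or of equivariance, equates two parallel cells of $K$ over the same pair. It therefore holds by the same uniqueness.
\end{proof}

\begin{theorem}\label{Yoneda axiom}
Let $A$ be locally small, and let $J\colon A\brar B$ be locally discrete with small fibres. Then $J\cong\yon/J^\lambda$ as split two-sided 2-fibrations. Hence there is a cartesian nullary cell $\chi_J\colon J\Rar\PA$ with sides $\yon$ and $J^\lambda$.
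\end{theorem}

\begin{proof}
By Example~\ref{comma} and \eqref{Yoneda lemma}, $\yon/J^\lambda$ is locally discrete with fibres
\[
\PA(\yon a,J^\lambda b)\cong(J^\lambda b)(a)=J(a,b).
\]
These isomorphisms are 2-natural in $a$ and $b$, that is, they commute with the actions \eqref{fibre actions}. Now apply Proposition~\ref{fibres determine} and Remark~\ref{cartesian}.
\end{proof}

\subsubsection*{Main result}

\begin{corollary}[Corollary~9.5 of \cite{K26}]\label{main}
For every locally small 2-category $A$, the Yoneda 2-functor $\yon\colon A\to\PA$ is a Yoneda embedding in $\SFib$.
\end{corollary}

\begin{proof}
The lax comma 2-category $1_A/1_A$ has the small fibres $A(a,a')$, so $A$ is unital by Remark~\ref{cartesian}. For any $g\colon B\to\PA$ the fibres of $\yon/g$ are isomorphic to the small categories $(gb)(a)$, so $\yon/g$ belongs to $\SFib$. By the same remark, every cartesian nullary cell of $\SFib$ with sides $\yon$ and $g$ is isomorphic to $\pi\colon\yon/g\Rar\PA$. The latter is left Kan in $\Fib$ by Theorem~\ref{density}. It is then left Kan in $\SFib$ too, since passing to $\SFib$ discards no cells between the fibrations that remain. Thus $\yon$ is dense. The Yoneda axiom is Theorem~\ref{Yoneda axiom}.
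\end{proof}

\subsubsection*{Grothendieck correspondence}

Since Theorem~\ref{density} holds in all of $\Fib$, we also obtain Corollary~9.6 of \cite{K26} without its assumption that the path $\ul H$ is locally discrete.

\begin{corollary}
Let $A$ be locally small, and let $J\colon A\brar B$ and $K\colon A\brar E$ be locally discrete with small fibres. Let $\ul H$ be any path of split two-sided 2-fibrations from $B$ to $D$, and let $k\colon D\to E$ be a 2-functor. The equation
\[
\chi_K\circ\phi=\chi_J\odot\theta
\]
defines a bijection between unary cells $\phi\colon(J,H_1,\dots,H_n)\Rar K$ with sides $1_A$ and $k$, and nullary cells $\theta\colon\ul H\Rar\PA$ with sides $J^\lambda$ and $K^\lambda k$. Moreover, every 2-functor $g\colon B\to\PA$ is isomorphic to $(\yon/g)^\lambda$.
\end{corollary}

\begin{proof}
In $\Fib$ the cell $\chi_K$ is cartesian and the cell $\chi_J$ is left Kan, by Theorems~\ref{Yoneda axiom} and~\ref{density}. So both kinds of cell correspond bijectively to nullary cells $(J,H_1,\dots,H_n)\Rar\PA$ with sides $\yon$ and $K^\lambda k$. The last assertion is \eqref{Yoneda lemma}.
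\end{proof}

These are the full faithfulness and essential surjectivity from which Corollaries~9.7 and~9.8 of \cite{K26} obtain the Grothendieck correspondence as an equivalence of categories.

\end{document}
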